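\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}

\newcommand{\bbC}{{\mathbb C}}
\newcommand{\bbQ}{{\mathbb Q}}
\newcommand{\bbZ}{{\mathbb Z}}
\newcommand{\Qbar}{\overline{\bbQ}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\fa}{{\mathfrak a}}
\newcommand{\fp}{{\mathfrak p}}
\newcommand{\fq}{{\mathfrak q}}
\newcommand{\fP}{{\mathfrak P}}
\newcommand{\fD}{{\mathfrak D}}
\newcommand{\hh}{\widehat{h}}
\newcommand{\age}{\operatorname{age}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Mor}{\operatorname{Mor}}

\numberwithin{equation}{section}

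\begin{document}

\title[The Lang--Silverman constant for twists]{The best constant in the Lang--Silverman conjecture for twists of an abelian variety}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For the twists of any polarised abelian variety, we determine the best constant in the Lang--Silverman lower bound for the canonical height, uniformly over number fields. It equals the best constant over function fields. We evaluate it for quadratic twists of hyperelliptic Jacobians and of Jacobians of general plane quartics.
\end{abstract}

\maketitle

\section{Introduction}

The canonical height, $\hh$, makes the rational points of an abelian variety, modulo torsion, into a Euclidean lattice. Lower bounds for the vectors of this lattice are needed to find generators and to count rational and integral points. The bounds are expected to grow linearly with the Faltings height, $h(B/K)$, of the variety $B/K$ (see Section~2 for both heights).

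In this paper, we find the exact rate of growth in every family of twists, in every dimension.

\subsection{Lower bounds}

The following conjecture is due to Lang \cite[p.~92]{Lang} for elliptic curves and to Silverman \cite{Sil2} in general. See \cite{Paz} for a discussion of its formulation.

\begin{conjecture}[Lang--Silverman]
\label{conj:LS}
Given a number field $K$ and $g \geq 1$, there are constants $c>0$ and $\kappa$ such that
\[
\hh(P) \geq c\, h(B/K) - \kappa
\]
for every principally polarised abelian variety $B/K$ of dimension $g$ and every $P \in B(K)$ with $\bbZ P$ Zariski dense in $B$.
\end{conjecture}

It is known for elliptic curves with integral $j$-invariant \cite{Sil1}, for elliptic curves with bounded Szpiro ratio \cite{HS}, and for certain degenerating families in higher dimension \cite{Dav}. Silverman \cite[Theorem~6]{Sil2} proved a bound of this kind for the twists of a fixed abelian variety.

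The best value of $c$ for a family of twists has been found in dimension one, over $\bbQ$. For quadratic twists by a square-free integer $d$, non-torsion points satisfy
\[
\hh(P) \geq \frac{1}{8}\log|d| - O(1),
\]
and the coefficient is best possible (see Le Boudec \cite{LB}). For $y^{2}=x^{3}+ax$ and $y^{2}=x^{3}+b$, with $a$ free of fourth powers and $b$ free of sixth powers, Voutier and Yabuta \cite{VY1,VY2} obtained
\[
\hh(P) \geq \frac{1}{16}\log|a| - O(1)
\quad \text{and} \quad
\hh(P) \geq \frac{1}{36}\log|b| - O(1).
\]
Their coefficients are also best possible, and their error terms are explicit. We know of no earlier determination of the best constant for the twists of a simple abelian variety of dimension $g \geq 2$.

Let $A$ be an abelian variety of dimension $g$ over $\Qbar \subset \bbC$, and let $L$ be an ample symmetric line bundle on $A$. Let $G$ be a group of automorphisms of $A$ which contains $-1$ and preserves the numerical class of $L$. Such a group is finite. We consider the twists of $A$ by cocycles with values in $G$. A subset of $A$ {\it generates} $A$ if no nonzero endomorphism vanishes on it. For a point $P$, this says that $\bbZ P$ is Zariski dense.

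We express our result in terms of ages. Put $\zeta_{e}=\exp(2\pi i/e)$. If $\sigma \in G$ has eigenvalues $\exp(2\pi i\theta_{j})$ on $\Lie(A)$, with $0 \leq \theta_{j}<1$, then
\[
\age(\sigma)=\theta_{1}+\cdots+\theta_{g}.
\]

A {\it $G$-curve} is a triple $(C,H,f)$ consisting of a subgroup $H \subseteq G$, a smooth connected projective curve $C/\Qbar$ with an action of $H$, and an equivariant morphism $f:C \rightarrow A$ whose image generates $A$. The action is then faithful. For each branch point $b$ of $C \rightarrow C/H$, choose a point above $b$, with stabiliser of order $e_{b}$ say. Let $\sigma_{b}$ be the element of this stabiliser that acts on the tangent line by $\zeta_{e_{b}}$. We put
\begin{equation}
\label{eq:gamma}
\omega(C)=\sum_{b} \age \left( \sigma_{b} \right)
\quad \text{and} \quad
\gamma=\inf \frac{\deg f^{*}L}{|H|\,\omega(C)},
\end{equation}
where the infimum is over all $G$-curves with $\omega(C)>0$.

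Lastly, let $\beta$ be the blow-up of $A$ at the origin, with exceptional divisor $E$. The Seshadri constant, $\varepsilon$, is the supremum of those $t$ for which $\beta^{*}L-tE$ is nef. We write $\tau$ for the supremum of those $t$ for which it is big.

\begin{theorem}
\label{thm:main}
Let $A$, $L$ and $G$ be as above.

\noindent
{\rm (a)} For $0<c<\gamma$, there is a constant $\kappa$ such that
\[
\hh(P) \geq c\,h(B/K)-\kappa
\]
for every number field $K$, every twist $B/K$ and every generating point $P \in B(K)$.

\noindent
{\rm (b)} For $c>\gamma$, there are twists $B_{i}/K_{i}$ and generating points $P_{i} \in B_{i}(K_{i})$, with $[K_{i}:\bbQ]$ bounded and $h(B_{i}/K_{i}) \rightarrow \infty$, such that
\[
\hh(P_{i}) \leq c\,h(B_{i}/K_{i}).
\]

\noindent
{\rm (c)} We have
\[
\frac{\varepsilon}{2g|G|} \leq \gamma \leq \frac{\tau}{4g}.
\]
\end{theorem}

\begin{remark}
A $G$-curve is a twist of $A$ over the function field of $C/H$, together with a generating point. That point has canonical height $(\deg f^{*}L)/|H|$. The local computation in Lemma~\ref{lem:faltings} shows that the Hodge bundle of the twist has degree $\omega(C)$. So the theorem says that number fields and function fields have the same best constant.

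Since $\varepsilon \geq 1$ (see \cite[Section~5.3]{Laz}), we always have $\gamma \geq 1/(2g|G|)$.
\end{remark}

\begin{remark}
By ``best'' we mean best among bounds that hold over all number fields, or over all number fields of each bounded degree. Over one fixed field a larger constant may be admissible, and we settle that question only in the case of Theorem~\ref{thm:Q}(b). Our proof does not give an explicit value of $\kappa$, and it does not address Conjecture~\ref{conj:LS} for families with varying moduli.
\end{remark}

The proof writes the Faltings height of a twist as a sum of local terms. A point on the twist forces each term to be bounded by a local height on a model of a quotient variety. We then compare the resulting divisor with $L$. The comparison is a form of the duality between effective divisors and moving curves \cite{BDPP}, in which the curves must cross the branch divisor transversally.

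Several of these ideas have earlier sources. The local formula for the Faltings height goes back to Edixhoven \cite{Edi}. Ages occur as local contributions to heights on stacks in the work of Ellenberg, Satriano and Zureick-Brown \cite{ESZB}, and of Darda and Yasuda \cite{DY}. The latter also use stacky curves to define a cone of divisors. Heights on blow-ups were used to measure congruences by Silverman \cite{Sil3}, and Seshadri constants were brought into Diophantine approximation by McKinnon and Roth \cite{MR}.

\subsection{Values of the constant}

For Jacobians, including elliptic curves, we take $L$ to be given by a symmetric theta divisor.

\begin{theorem}
\label{thm:values}
{\rm (a)} If $A$ is an elliptic curve and $G=\operatorname{Aut}(A)$, then $\gamma=1/4$ for $j(A) \neq 0$ and $\gamma=1/6$ for $j(A)=0$.

\noindent
{\rm (b)} If $A$ is the Jacobian of a hyperelliptic curve of genus $g \geq 2$ and $G=\{\pm 1\}$, then $\gamma=1/(2g+2)$.

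\noindent
{\rm (c)} If $A$ is the Jacobian of a smooth plane quartic without hyperflexes and $G=\{\pm 1\}$, then $\gamma=1/7$.

\noindent
{\rm (d)} If $L$ is a principal polarisation, then $\gamma \leq 1/4$. In every dimension, there is a principally polarised $A/\Qbar$ with $\gamma>1/44$ when $G$ is the full automorphism group of the polarisation.
\end{theorem}

\begin{remark}
The three elliptic families above have Faltings heights $(1/2)\log|d|$, $(1/4)\log|a|$ and $(1/6)\log|b|$, up to $O(1)$. So part~(a) accounts for the coefficients $1/8$, $1/16$ and $1/36$. Parts~(b) and (d) show that the best constant decays with $g$ in some families and not in others.
\end{remark}

For quadratic twists over $\bbQ$, the point need not be generating.

\begin{theorem}
\label{thm:Q}
Suppose that $A$ is defined over $\bbQ$, and let $A^{d}$ be its quadratic twist by a square-free integer $d$.

\noindent
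{\rm (a)} For $0<c<\varepsilon/8$, there is a constant $\kappa$ such that
\[
\hh(P) \geq c\log|d|-\kappa
\]
for all $d$ and all $P \in A^{d}(\bbQ)$ with $2P \neq 0$.

\noindent
{\rm (b)} If $A$ is the Jacobian of a hyperelliptic curve of genus $g \geq 2$, then this holds for $0<c<g/(4g+4)$. If the Weierstrass points are all rational, then it fails for every $c>g/(4g+4)$.
\end{theorem}

\section{Notation}

All heights are absolute and logarithmic, and we use the standard properties of Weil heights from \cite{BG}. The canonical height is the quadratic form $\hh=h_{L}+O(1)$ on $A(\Qbar)$. The Faltings height $h(B/K)$ is the Arakelov degree of the Hodge bundle of the N\'{e}ron model over $\cO_{K}$, divided by $[K:\bbQ]$. It is not the stable height, which is constant in a family of twists.

Put $n=|G|$. We fix a finite Galois extension $K_{0}/\bbQ$ containing $\zeta_{n}$, and a semistable model of $A$ over $K_{0}$ for which $L$ and all endomorphisms are defined over $K_{0}$.

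For a number field $K \supseteq K_{0}$ and a continuous homomorphism $\chi:\Gal(\Qbar/K) \rightarrow G$, let $A^{\chi}/K$ be the form of $A$ on whose points $s \in \Gal(\Qbar/K)$ acts by $P \mapsto \chi(s)(sP)$. Thus
\[
A^{\chi}(K)= \left\{ P \in A(\Qbar) : \chi(s)(sP)=P \text{ for all } s \right\}.
\]
A {\it twist} is an abelian variety $B$ over any number field $K$, with an isomorphism of $B_{KK_{0}}$ onto some $A^{\chi}$. If $G$ is the full automorphism group of the polarisation, then every form of the polarised variety is a twist. A twist remains one when $K_{0}$ is enlarged, and we always enlarge $K_{0}$ to a Galois extension of $\bbQ$.

Let $\fp \nmid n$ be a prime of $K \supseteq K_{0}$, with norm $\cN\fp$ and uniformiser $\varpi$. Then $\chi$ is tame at $\fp$. We put $\sigma_{\fp}=\chi(s)$, where $s$ lies in an inertia group at $\fp$ and
\begin{equation}
\label{eq:s}
s \left( \varpi^{1/n} \right)=\zeta_{n}^{-1}\varpi^{1/n}.
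\end{equation}
The conjugacy class of $\sigma_{\fp}$ does not depend on these choices. Age is invariant under conjugation, and simultaneous diagonalisation gives
\begin{equation}
\label{eq:subadd}
\age(\sigma\sigma') \leq \age(\sigma)+\age(\sigma')
\quad \text{if $\sigma\sigma'=\sigma'\sigma$.}
\end{equation}

For a finite set $S$ of rational primes, $\fp \notin S$ means that $\fp$ lies above no member of $S$. Constants implied by $O(1)$ never depend on $K$, on $\chi$ or on the point under consideration.

\section{Nonarchimedean estimates}

\subsection{The Faltings height of a twist}

\begin{lemma}
\label{lem:faltings}
{\rm (a)} Let $K_{1}/\bbQ$ be a finite Galois extension. For every abelian variety $B$ of dimension $g$ over a number field $K$,
\[
0 \leq h(B/K)-h(B/KK_{1}) \leq \frac{g\log|\operatorname{disc}K_{1}|}{[K_{1}:\bbQ]}.
\]

\noindent
{\rm (b)} Let $S$ be a finite set of primes containing the prime divisors of $n$. For $K \supseteq K_{0}$,
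\[
h(A^{\chi}/K)=\frac{1}{[K:\bbQ]}\sum_{\fp \notin S}\age(\sigma_{\fp})\log \cN\fp+O(1).
\]
\end{lemma}

\begin{proof}
Let $F/K$ be a finite Galois extension, with different $\fD$. Write $\Lambda_{K}$ and $\Lambda_{F}$ for the Lie algebras of the N\'{e}ron models of $B$ and $B_{F}$. The N\'{e}ron mapping property gives $\cO_{F}\Lambda_{K} \subseteq \Lambda_{F}$, and
\begin{equation}
\label{eq:index}
h(B/K)-h(B/F)=\frac{\log \left[ \Lambda_{F}:\cO_{F}\Lambda_{K} \right]}{[F:\bbQ]}.
\end{equation}

The Weil restriction of the N\'{e}ron model of $B_{F}$ is smooth over $\cO_{K}$ (see \cite[Section~7.6]{BLR}). So the trace map from its generic fibre to $B$ extends to the models, and $\Tr(\Lambda_{F}) \subseteq \Lambda_{K}$. Locally on $\cO_{K}$, let $(w_{i})$ be a basis of $\cO_{F}$, with dual basis $(w_{i}^{*})$ of $\fD^{-1}$. The identity $x=\sum w_{i}^{*}\Tr(w_{i}x)$ shows that
\begin{equation}
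\label{eq:different}
\fD\Lambda_{F} \subseteq \cO_{F}\Lambda_{K}.
\end{equation}

(a) Take $F=KK_{1}$. Then $\fD$ divides the different of $K_{1}/\bbQ$, so the result follows from \eqref{eq:index} and \eqref{eq:different}.

(b) Take $B=A^{\chi}$, and let $F$ be the fixed field of $\ker\chi$. Then $B_{F}=A_{F}$. By semistability, $h(B/F)=h(A/K_{0})$ and $\Lambda_{F}=\Lambda_{0} \otimes \cO_{F}$, where $\Lambda_{0}$ is the Lie algebra of the N\'{e}ron model of $A/K_{0}$. The group $\Gal(F/K)$ acts on $\Lambda_{F}$ by $\chi(s) \otimes s$.

At a prime $\fP$ of $F$ with ramification index $e$ over $K$, we have $\ord_{\fP}\fD \leq e-1+\ord_{\fP}e$ (see \cite[Section~III.6]{Ser1}). Hence the part of $\fD$ above $p$ divides $pn$. By \eqref{eq:different}, each $p \in S$ contributes at most $g\log(pn)$ to \eqref{eq:index}.

Now let $\fp \notin S$. The degree $[F:K]$ is invertible at $\fp$, so locally $\Lambda_{K}$ is the module of Galois invariants of $\Lambda_{F}$. After completing and making an unramified base change, we may suppose that $F=K(\varpi^{1/e})$, with Galois group generated by the element $s$ of \eqref{eq:s}. Since $e$ is invertible, $\sigma_{\fp}$ has an eigenbasis $v_{1},\ldots,v_{g}$ in $\Lambda_{0} \otimes \cO_{K}$. Write the eigenvalues as $\zeta_{e}^{a_{j}}$, with $0 \leq a_{j}<e$. The invariants are then spanned by the elements $v_{j} \otimes \varpi^{a_{j}/e}$.

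So $\Lambda_{F}/\cO_{F}\Lambda_{K}$ has length $\sum a_{j}=e\age(\sigma_{\fp})$ at each prime above $\fp$. Together, these primes contribute $\age(\sigma_{\fp})(\log \cN\fp)/[K:\bbQ]$ to \eqref{eq:index}.
\end{proof}

\subsection{Fibres of a Galois cover}
\label{ssec:cover}

Let $Z$ be a smooth projective variety over $\Qbar$, and let $D=D_{1}+\cdots+D_{r}$ be a divisor on $Z$ with simple normal crossings. Let $\pi:Y \rightarrow Z$ be a finite Galois cover with group $H \subseteq G$, where $Y$ is normal and irreducible and $\pi$ is \'{e}tale over $Z \setminus D$.

Choose a component of $\pi^{-1}(D_{j})$, with inertia group of order $e_{j}$. Let $\sigma_{j}$ be the element of that group which acts by $\zeta_{e_{j}}$ on the normal line at a general point. We put
\begin{equation}
\label{eq:a}
\alpha_{j}=\age(\sigma_{j})
\quad \text{and} \quad
\fa=\alpha_{1}D_{1}+\cdots+\alpha_{r}D_{r}.
\end{equation}

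Enlarge $K_{0}$ so that all these objects are defined over it. Choose a finite set $S$, containing the prime divisors of $n$, outside which $Z$ has a smooth projective model, $D$ has relative simple normal crossings, and $\pi$ extends to an $H$-torsor over the complement of $D$.

Suppose that $K \supseteq K_{0}$ and that $y \in Y(\Qbar)$ lies above $z \in (Z \setminus D)(K)$. The relation $\chi_{y}(s)(sy)=y$ defines a homomorphism $\chi_{y}:\Gal(\Qbar/K) \rightarrow H$. For $\fp \notin S$, let $\nu_{j}(\fp)$ be the intersection multiplicity of $z$ and $D_{j}$ at $\fp$.

\begin{lemma}
\label{lem:inertia}
Take $\chi=\chi_{y}$.

\noindent
{\rm (a)} For $\fp \notin S$, we have $\age(\sigma_{\fp}) \leq \sum_{j}\alpha_{j}\nu_{j}(\fp)$. Equality holds if $\sum_{j}\nu_{j}(\fp) \leq 1$.

\noindent
{\rm (b)} We have $h(A^{\chi}/K) \leq h_{\fa}(z)+O(1)$.
\end{lemma}

\begin{remark}
For curves, the description of $\sigma_{\fp}$ in the proof is the specialisation theorem of Beckmann \cite{Bec}.
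\end{remark}

\begin{proof}
(a) Let $R$ be the strict henselisation of the model of $Z$ at the reduction of $z$ modulo $\fp$. Let $t_{j}$, for $j \in J$, be equations of the components of $D$ through that point. The order of $H$ is invertible in $R$. So, by Abhyankar's lemma \cite[Expos\'{e}~XIII, Section~5]{SGA}, the torsor becomes trivial after adjoining the roots $t_{j}^{1/n}$. It is therefore induced from the Kummer cover by a homomorphism $\mu_{n}^{J} \rightarrow H$.

Let $\sigma_{j}'$ be the image of $\zeta_{n}$ in the $j$-th factor. These elements commute. The generic point of $t_{j}=0$ lies over that of $D_{j}$, and localising there shows that $\sigma_{j}'$ is conjugate to $\sigma_{j}$.

The value of $t_{j}$ at $z$ is a unit times $\varpi^{\nu_{j}(\fp)}$. Hence the element $s$ of \eqref{eq:s} multiplies its $n$-th roots by $\zeta_{n}^{-\nu_{j}(\fp)}$. Since $sy=\chi(s)^{-1}y$, it follows that $\sigma_{\fp}$ is conjugate to
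\[
\prod_{j \in J}(\sigma_{j}')^{\nu_{j}(\fp)}.
\]
The inequality now follows from \eqref{eq:subadd}, and the case of equality is immediate.

(b) The terms $\nu_{j}(\fp)\log \cN\fp$ are local heights for $D_{j}$. The local heights at the places above $S$ and at infinity are bounded below. So
\[
\frac{1}{[K:\bbQ]}\sum_{\fp \notin S}\nu_{j}(\fp)\log \cN\fp \leq h_{D_{j}}(z)+O(1).
\]
We combine this with part~(a) and Lemma~\ref{lem:faltings}(b).
\end{proof}

\section{Geometric estimates}

\subsection{Volumes}

Let $Z$ be smooth and projective of dimension $k \geq 2$, and let $\Delta$ be a big $\bbQ$-divisor on $Z$. For sufficiently divisible $m$, let $\rho_{m}:Z_{m} \rightarrow Z$ be a resolution of the base ideal of $|m\Delta|$, and let $M_{m}$ be the moving part. Write $\widetilde{W}$ for the strict transform of a prime divisor $W$. Limits in $m$ are taken along $m=1!,2!,3!,\ldots$.

\begin{lemma}
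\label{lem:volume}
The volume function is continuously differentiable on the big cone. Let $\xi$ be $1/k$ times its differential at $\Delta$.

\noindent
{\rm (a)} We have $\xi(\Delta)=\vol(\Delta)$.

\noindent
{\rm (b)} For a prime divisor $W$,
\[
\liminf_{m} \frac{M_{m}^{k-1} \cdot \widetilde{W}}{m^{k-1}} \geq \xi(W).
\]

\noindent
{\rm (c)} For a nef $\bbQ$-divisor $N$,
\[
\limsup_{m} \frac{M_{m}^{k-1} \cdot \rho_{m}^{*}N}{m^{k-1}} \leq \xi(N).
\]
\end{lemma}

\begin{proof}
Boucksom, Favre and Jonsson \cite[Theorem~A and Corollary~C]{BFJ} prove the differentiability, and that $\xi(W)$ equals the restricted volume $\vol_{Z|W}(\Delta)$.

(a) The volume is homogeneous of degree $k$.

(b) If $W$ is not in the augmented base locus of $\Delta$, then the quotients converge to $\vol_{Z|W}(\Delta)$, by \cite[Remark~2.9 and Theorem~2.13]{ELMNP}. Otherwise $W$ is a component of that locus, and $\vol_{Z|W}(\Delta)=0$ by \cite[Theorem~C]{ELMNP}.

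(c) For rational $s>0$, the pull-back of $\Delta+sN$ is the sum of an effective class and the nef class $M_{m}/m+s\rho_{m}^{*}N$. Hence
\[
\vol(\Delta+sN) \geq \frac{M_{m}^{k}}{m^{k}}+ks\,\frac{M_{m}^{k-1} \cdot \rho_{m}^{*}N}{m^{k-1}}.
\]
The first term on the right tends to $\vol(\Delta)$, by Fujita's theorem (the case $V=X$ of \cite[Theorem~2.13]{ELMNP}). We let $m \rightarrow \infty$ and then $s \rightarrow 0$.
\end{proof}

\subsection{Invariant subvarieties}
\label{ssec:inv}

Let $H \subseteq G$, and let $Y_{0} \subseteq A$ be an irreducible $H$-stable subvariety of positive dimension which generates $A$. Then $H$ acts faithfully on $Y_{0}$.

Choose a resolution $Z \rightarrow Y_{0}/H$ such that the normalisation, $Y$, of $Z$ in the function field of $Y_{0}$ is \'{e}tale outside a divisor with simple normal crossings. We are then in the situation of Subsection~\ref{ssec:cover}. There is also an equivariant morphism $f:Y \rightarrow A$ which is birational onto $Y_{0}$.

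For $\sigma \in H$, the bundles $\sigma^{*}L$ and $L$ are symmetric and numerically equivalent, so they differ by a torsion class. A power of $L$ therefore descends to an ample bundle on $A/H$. Pulling back, we obtain a nef and big $\bbQ$-divisor $N$ on $Z$ such that $\pi^{*}N$ is $\bbQ$-linearly equivalent to $f^{*}L$.

\begin{lemma}
\label{lem:big}
For $0 \leq c<\gamma$, the divisor $N-c\fa$ is big.
\end{lemma}

\begin{proof}
Put $k=\dim Z$. If $k=1$, then $(Y,H,f)$ is a $G$-curve with $\deg N=(\deg f^{*}L)/|H|$ and $\deg\fa=\omega(Y)$. The result is then immediate from \eqref{eq:gamma}.

Let $k \geq 2$, and let $t_{0}>0$ be the supremum of those $t$ for which $N-t\fa$ is big. Suppose that $t_{0}<\gamma$, and fix a real number $\gamma'$ with $t_{0}<\gamma' \leq \gamma$. Take a rational $t$ with $0 \leq t<t_{0}$, put $\Delta=N-t\fa$, and take $m$ so large that $M_{m}$ is big.

\vspace{1.0mm}

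{\sc Step~1.} We construct a $G$-curve. Let $\Gamma \subset Z_{m}$ be the intersection of $k-1$ general members of the free linear system $|M_{m}|$. Let $Y_{m}$ be the normalisation of $Z_{m}$ in the function field of $Y$. By Bertini's theorems (see \cite[Theorem~3.3.1]{Laz}), $\Gamma$ is smooth and its inverse image in $Y_{m}$ is irreducible. Let $C$ be the normalisation of this inverse image. Then $C/H=\Gamma$, and $f$ induces an equivariant map $f_{C}:C \rightarrow A$ with
\begin{equation}
\label{eq:degC}
\deg f_{C}^{*}L=|H| \, M_{m}^{k-1} \cdot \rho_{m}^{*}N.
\end{equation}

Suppose that an endomorphism $\psi$ of $A$ vanishes on $f_{C}(C)$. On $Y_{m}$, we then have $M_{m}^{k-1} \cdot (\psi f)^{*}L=0$. If $\psi f$ were not constant, a multiple of $(\psi f)^{*}L$ would have an effective member through a general point of $Y_{m}$. The map given by $|M_{m}|$ is generically finite, so it would not contract a component of that member through the point. The intersection number would then be positive. Hence $\psi f$ is constant, and so it is zero. Since $Y_{0}$ generates $A$, we get $\psi=0$. Thus $(C,H,f_{C})$ is a $G$-curve.

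\vspace{1.0mm}

{\sc Step~2.} We bound $\omega(C)$ from below. The curve $\Gamma$ meets $\widetilde{D}_{j}$ transversally, in $M_{m}^{k-1} \cdot \widetilde{D}_{j}$ points. It also avoids any prescribed closed subset of codimension at least two. So we may assume that, near each of these points, $\rho_{m}$ is an isomorphism and the cover is analytically a union of copies of the cover obtained by taking an $e_{j}$-th root of an equation of $D_{j}$. Each such point therefore contributes $\alpha_{j}$ to $\omega(C)$. Ages are non-negative, so
\[
\omega(C) \geq \sum_{j}\alpha_{j}\,M_{m}^{k-1} \cdot \widetilde{D}_{j}.
\]
From \eqref{eq:gamma} and \eqref{eq:degC}, we obtain
\begin{equation}
\label{eq:finite-m}
\gamma'\sum_{j}\alpha_{j}\,M_{m}^{k-1} \cdot \widetilde{D}_{j} \leq M_{m}^{k-1} \cdot \rho_{m}^{*}N.
\end{equation}

\vspace{1.0mm}

{\sc Step~3.} We divide \eqref{eq:finite-m} by $m^{k-1}$ and apply Lemma~\ref{lem:volume}. This gives
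\[
\gamma'\xi(\fa) \leq \xi(N)=\vol(\Delta)+t\,\xi(\fa).
\]
Put $V(t)=\vol(N-t\fa)$, so that $V'(t)=-k\xi(\fa)$. We have shown that
\[
-(\gamma'-t)V'(t) \leq kV(t)
\]
for rational $t \in [0,t_{0})$. By continuity, it holds throughout this interval. Integrating, we find that
\[
V(t) \geq V(0) \left( 1-t/\gamma' \right)^{k}.
\]
The volume is continuous on the whole N\'{e}ron--Severi space, so $V(t_{0})>0$. But the big cone is open, and this contradicts the definition of $t_{0}$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}

We prove parts~(a) and (c) here. Part~(b) is proved in Section~\ref{sect:sharp}.

\subsection{Proof of part~(a)}

Suppose that the assertion is false. Then there are twists $B_{i}/K_{i}$ and generating points $P_{i} \in B_{i}(K_{i})$ with
\begin{equation}
\label{eq:fail}
\hh(P_{i})-c\,h(B_{i}/K_{i}) \rightarrow -\infty.
\end{equation}
In particular, $h(B_{i}/K_{i}) \rightarrow \infty$. Increasing $c$ slightly, we may take it to be rational. By Lemma~\ref{lem:faltings}(a), we may replace every $K_{i}$ by its compositum with a fixed Galois number field without affecting \eqref{eq:fail}.

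Regard the $P_{i}$ as points of $A(\Qbar)$. Let $Y_{0}$ be minimal among the closed subsets of $A$ that contain $P_{i}$ for infinitely many $i$, and keep only these $i$. Then $Y_{0}$ is irreducible and generates $A$. Each proper closed subset of $Y_{0}$ contains $P_{i}$ for only finitely many $i$.

Enlarge $K_{0}$ so that $Y_{0}$ is defined over it, and arrange that $K_{i} \supseteq K_{0}$ and $B_{i}=A^{\chi_{i}}$. After passing to a subsequence, all the $\chi_{i}$ have the same image, $H$. The points of $HP_{i}$ are the conjugates of $P_{i}$ over $K_{i}$, so they lie in $Y_{0}$. Hence $Y_{0}$ is $H$-stable.

If $Y_{0}$ were a point, then $H$ would fix a generating point and so be trivial. This is impossible, since $h(B_{i}/K_{i})$ is unbounded. We may therefore construct $Y$, $Z$, $N$ and $\fa$ as in Subsection~\ref{ssec:inv}. We enlarge $K_{0}$ and the $K_{i}$ once more, so that these objects and $f$ are defined over $K_{0}$.

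For large $i$, there is a unique $y_{i} \in Y$ with $f(y_{i})=P_{i}$, and $z_{i}=\pi(y_{i})$ lies outside $D$. By uniqueness, $\chi_{i}(s)(sy_{i})=y_{i}$ for all $s$. So $z_{i} \in Z(K_{i})$ and $\chi_{i}=\chi_{y_{i}}$. We have $\hh(P_{i})=h_{N}(z_{i})+O(1)$, and Lemma~\ref{lem:inertia}(b) gives
\[
\hh(P_{i})-c\,h(B_{i}/K_{i}) \geq h_{N-c\fa}(z_{i})-O(1).
\]

By Lemma~\ref{lem:big}, a multiple of $N-c\fa$ is linearly equivalent to an effective divisor. Only finitely many $z_{i}$ lie in its support. So the right-hand side is bounded below, which contradicts \eqref{eq:fail}.

\subsection{Proof of part~(c)}
\label{ssec:partc}

For a smooth projective curve $C$ and $u \in \Mor(C,A)$, put $q(u)=\deg u^{*}L$. This is a positive semidefinite quadratic form. It is unchanged when $u$ is composed with a translation or with an element of $G$. If $u$ is not identically zero, we lift it to the blow-up and use the fact that $\beta^{*}L-\varepsilon E$ is nef, obtaining
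\begin{equation}
\label{eq:seshadri}
q(u) \geq \varepsilon \cdot \#u^{-1}(0).
\end{equation}

Now let $(C,H,f)$ be a $G$-curve. For $\sigma \in H \setminus \{1\}$, the map $f-\sigma f$ is nonzero and vanishes at every fixed point of $\sigma$ on $C$. Counting these fixed points, and using $\age(\sigma_{b}) \leq g(1-1/e_{b})$, we get
\[
\sum_{\sigma \in H}q(f-\sigma f) \geq \varepsilon|H|\sum_{b} \left( 1-\frac{1}{e_{b}} \right)
\geq \frac{\varepsilon|H|\,\omega(C)}{g}.
\]
On the other hand,
\[
\sum_{\sigma \in H}q(f-\sigma f)=2|H|\,q(f)-\frac{2}{|H|}\,q \Big( \sum_{\sigma \in H}\sigma f \Big) \leq 2|H|\,q(f).
\]
Hence $q(f)/(|H|\omega(C)) \geq \varepsilon/(2g|H|)$, which proves the lower bound.

For the upper bound, we apply Lemma~\ref{lem:big} with $Y_{0}=A$ and $H=\{\pm 1\}$. We may take $f:Y \rightarrow A$ to be the blow-up of $A[2]$, with exceptional divisor $E'$, and $Z=Y/H$. Here $\pi^{*}D=2E'$ and every $\alpha_{j}$ equals $g/2$. So $f^{*}L-cgE'$ is big for $0 \leq c<\gamma$.

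Multiplication by $2$ induces a finite map from $Y$ to the blow-up of $A$ at the origin. The pull-back of $\beta^{*}L-4cgE$ under this map is $4(f^{*}L-cgE')$. Hence $4cg \leq \tau$, as required.

\section{Proofs of Theorems~\ref{thm:values} and \ref{thm:Q}}

When $H=\{\pm 1\}$, the quotient in \eqref{eq:gamma} is
\begin{equation}
\label{eq:quadratic}
\frac{q(f)}{g \cdot \#\{\text{fixed points on } C\}}.
\end{equation}
When $G=\{\pm 1\}$, Theorem~\ref{thm:main}(c) gives $\gamma \geq \varepsilon/(4g)$.

We will use two known values of the Seshadri constant. For the Jacobian of any hyperelliptic curve of genus $g \geq 2$, we have $\varepsilon=2g/(g+1)$ (see \cite{Kong,Deb}). For the Jacobian of any smooth plane quartic, we have $\varepsilon=12/7$ (see \cite{BS,Kong}).

\subsection{Proof of Theorem~\ref{thm:values}(a)}

Let $\Sigma$ be the set of points of $A$ with non-trivial stabiliser in $G$. If $j(A) \neq 0$, then $\Sigma=A[2]$ has four elements. If $j(A)=0$, then $\Sigma=A[2] \cup \ker(1-\zeta_{3})$ has six.

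Let $(C,H,f)$ be a $G$-curve with $\omega(C)>0$, so that $f$ is not constant. Suppose that $x \in C$ lies above a branch point $b$, and that $f$ has local degree $r$ at $x$. Then $f(x) \in \Sigma$, and $\sigma_{b}$ acts on $\Lie(A)$ by $\zeta_{e_{b}}^{r}$. Thus $e_{b}\age(\sigma_{b}) \leq r$. Summing over all such $x$ gives
\[
|H|\,\omega(C) \leq |\Sigma|\deg f.
\]
Equality holds when $f$ is the identity and $H=G$. So $\gamma=1/|\Sigma|$.

\subsection{Proof of Theorem~\ref{thm:values}(b)}

We have $\gamma \geq \varepsilon/(4g)=1/(2g+2)$. Embed the curve in its Jacobian using a Weierstrass point. This gives a $G$-curve with $q(f)=g$ and $2g+2$ fixed points, for which \eqref{eq:quadratic} equals $1/(2g+2)$.

\subsection{Proof of Theorem~\ref{thm:values}(c)}

We have $\gamma \geq \varepsilon/12=1/7$. For the reverse inequality, we use the curve that computes $\varepsilon$ in \cite{BS}.

Let $X$ be the quartic. Let $C_{1}$ be the normalisation of the curve of triples $(x_{0},x_{1},x_{2}) \in X^{3}$ for which $2x_{0}+x_{1}+x_{2}$ is a canonical divisor. The map $x_{0}:C_{1} \rightarrow X$ has degree $2$, and its involution $\iota$ exchanges $x_{1}$ and $x_{2}$. The maps $x_{1}$ and $x_{2}$ have degree $10$, since projection from a general point of $X$ has $10$ ramification points.

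Regard these as maps to $A$. Then $q(x_{0})=6$, $q(x_{1})=q(x_{2})=30$ and $q(x_{1}+x_{2})=q(2x_{0})=24$. So $u=x_{1}-x_{2}$ satisfies $q(u)=96$, by the parallelogram law. We also have $u\iota=-u$.

As $X$ has no hyperflexes, its $28$ bitangents have $56$ distinct points of contact. The map $u$ vanishes at every point of $C_{1}$ above them. By \eqref{eq:seshadri}, it has at most $96 \cdot 7/12=56$ zeros. Hence there is exactly one point above each point of contact. It follows that $C_{1}$ is connected and that $\iota$ has $56$ fixed points.

Suppose that $\psi u=0$ for an endomorphism $\psi$. Then $2\psi x_{1}+2\psi x_{0}$ is constant, so $q(\psi x_{1})=q(\psi x_{0})$. These numbers are $10$ times and $2$ times the degree of $\psi^{*}L$ on $X$. That degree is therefore zero, and $\psi=0$. So $u(C_{1})$ generates $A$.

Now form
\[
C_{2}= \left\{ (x,P) \in C_{1} \times A : 2P=u(x) \right\},
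\]
with the involution $(x,P) \mapsto (\iota x,-P)$ and the projection $f$ to $A$. This curve is \'{e}tale of degree $64$ over $C_{1}$. It has $64 \cdot 56$ fixed points, and $q(f)=64 \cdot 24$. Translations by $A[2]$ commute with the involution and permute the components transitively. So each component is a $G$-curve for which \eqref{eq:quadratic} equals $24/(3 \cdot 56)=1/7$.

\subsection{Proof of Theorem~\ref{thm:values}(d)}

For a principal polarisation, Ein and Lazarsfeld \cite[Proposition~3.5]{EL} show that a member of $|mL|$ has multiplicity at most $gm$ at every point. So $\tau \leq g$, and $\gamma \leq 1/4$ by Theorem~\ref{thm:main}(c).

Let $m(A)$ be the least squared length of a nonzero period. Lazarsfeld proved that $\varepsilon \geq \pi m(A)/4$ (see \cite[Section~5.3]{Laz}). Buser and Sarnak \cite{BuS} proved that there are principally polarised complex abelian varieties with
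\[
\pi m(A) \geq (2 \cdot g!)^{1/g}>g/\exp(1).
\]
The function $m(A)$ is continuous on the moduli space. The $\Qbar$-points with automorphism group $\{\pm 1\}$ are dense there in the complex topology. So one of them has $\varepsilon>g/(4\exp(1))$, and for it $\gamma>1/(16\exp(1))>1/44$.

\subsection{The lower bounds in Theorem~\ref{thm:Q}}

We may suppose that $c$ is rational and that $d \neq 1$. The divisor $\beta^{*}L-8cE$ is ample, so its height is bounded below. Hence, for $2P \neq 0$,
\[
4\hh(P)=\hh(2P) \geq 8c\,h_{E}(2P)-O(1).
\]

Regard $P$ as a point of $A(\bbQ(\sqrt{d}))$ whose conjugate is $-P$. Let $p \mid d$ be an odd prime of good reduction for $A$. Conjugation acts trivially on the residue field above $p$, so $2P$ reduces to the origin there. This prime contributes at least $(1/2)\log p$ to $h_{E}(2P)$. Therefore
\[
h_{E}(2P) \geq \frac{1}{2}\log|d|-O(1),
\]
and part~(a) follows. Taking $\varepsilon=2g/(g+1)$ gives the first assertion of part~(b).

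\section{Sharpness of Results}
\label{sect:sharp}

It remains to construct twists that carry points of nearly minimal height. In both cases, we specialise a $G$-curve at points that meet its branch locus transversally.

\subsection{Theorem~\ref{thm:main}(b)}

Choose a $G$-curve $(C,H,f)$ with $\omega(C)>0$ and
\begin{equation}
\label{eq:choice}
\frac{\deg f^{*}L}{|H|\,\omega(C)}<c.
\end{equation}
We apply Subsection~\ref{ssec:cover} to $\pi:C \rightarrow Z=C/H$, with branch points $D_{1},\ldots,D_{r}$. Here $\sum\alpha_{j}=\omega(C)$. Choose a rational function $\varphi$ on $Z$ with a simple zero at each $D_{j}$, and let $\ell$ be its degree. Enlarge $K_{0}$ so that $f$ and $\varphi$ are also defined over it.

View $K_{0}(C)$ as an extension of $K_{0}(T)$ by means of $T=\varphi\pi$. The Weil restriction of $A$ along this extension is an abelian variety over $K_{0}(T)$, whose group of rational points is $\Mor_{K_{0}}(C,A)$. We apply Hilbert's irreducibility theorem and N\'{e}ron's specialisation theorem (see \cite[Chapter~9 and Section~11.1]{Ser2}). They give a thin subset of $K_{0}$ such that, for $t$ outside it,
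\begin{itemize}
\item the fibre of $\varphi\pi$ over $t$ is reduced and irreducible over $K_{0}$, and
\item evaluation at a point $y$ of this fibre is injective on $\Mor_{K_{0}}(C,A)$.
\end{itemize}
A thin set contains $O(x^{1/2}\log x)$ of the positive integers up to $x$. So infinitely many rational primes $t=p$ have both properties.

Take such a prime, and put $z=\pi(y)$, $K=K_{0}(z)$, $\chi=\chi_{y}$ and $P=f(y)$. Then $[K:K_{0}]=\ell$ and $P \in A^{\chi}(K)$. For every nonzero endomorphism $\psi$, we have $\psi f \neq 0$, and hence $\psi(P) \neq 0$. So $P$ generates $A$. Since $\varphi\pi$ has degree $\ell|H|$, the comparison of heights on a curve gives
\begin{equation}
\label{eq:hP}
\hh(P)= \left( \frac{\deg f^{*}L}{\ell|H|}+o(1) \right) \log p
\quad \text{as $p \rightarrow \infty$.}
\end{equation}

Suppose that $p$ is large, and let $\fq$ be a prime of $K_{0}$ above $p$. Then $p \notin S$ and $\fq$ is unramified over $\bbQ$. The $D_{j}$ have distinct reductions modulo $\fq$, and $\varphi$ is an \'{e}tale local equation of $D_{j}$ at each of them. By Hensel's lemma, for each $j$ there is a point of $Z$ over the completion of $K_{0}$ at $\fq$ which is congruent to $D_{j}$ and at which $\varphi=p$.

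This point is conjugate to $z$. So it defines a prime $\fp$ of $K$, of local degree one over $\fq$, at which $\nu_{j}(\fp)=1$ and the other multiplicities vanish. Different values of $j$ give different primes. By Lemma~\ref{lem:inertia}(a), we have $\age(\sigma_{\fp})=\alpha_{j}$. Summing over $j$ and $\fq$ in Lemma~\ref{lem:faltings}(b), and discarding the other terms, we obtain
\[
h(A^{\chi}/K) \geq \frac{\omega(C)}{\ell}\log p-O(1).
\]
Together with \eqref{eq:choice} and \eqref{eq:hP}, this proves Theorem~\ref{thm:main}(b).

\subsection{Theorem~\ref{thm:Q}(b)}

Since the Weierstrass points are rational, the curve has an equation
\[
y^{2}=\Phi(x)=a\prod_{i=1}^{2g+2}(x-r_{i}),
\]
where $a$ is a nonzero integer and the $r_{i}$ are distinct integers.

Choose $w$ so that no prime $p>w$ divides $a$ or any difference $r_{i}-r_{j}$ with $i \neq j$, and so that $(2g+2)\sum_{p>w}p^{-2}<1/2$. Fix an integer $t_{1}$ with $\Phi(t_{1}) \neq 0$, and put
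\[
Q=\prod_{p \leq w}p^{1+\ord_{p}\Phi(t_{1})}.
\]
For $t \equiv t_{1} \bmod Q$ and $p \leq w$, we have $\ord_{p}\Phi(t)=\ord_{p}\Phi(t_{1})$. For $p>w$, we have $p^{2} \mid \Phi(t)$ only if $p^{2}$ divides some $t-r_{i}$. The number of $t \in [1,x]$ in our progression for which this happens for some $p>w$ is at most $x/(2Q)+O(\sqrt{x})$.

Hence there are infinitely many positive integers $t$ with $\Phi(t)=dv^{2}$, where $d$ is square-free and $v$ is a bounded positive integer. For these $t$,
\[
\log|d|=(2g+2)\log t+O(1).
\]

The class $P$ of the divisor $(t,v\sqrt{d})-(r_{1},0)$ lies in $A^{d}(\bbQ)$. On the curve, $L$ has degree $g$ and the function $x$ has degree $2$. So
\[
\hh(P)= \left( \frac{g}{2}+o(1) \right) \log t= \left( \frac{g}{4g+4}+o(1) \right) \log|d|.
\]
In particular, $2P \neq 0$ for large $t$, and no coefficient greater than $g/(4g+4)$ is admissible.

\end{document}
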